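# Elliptic weight functions and hypergeometric solutions of the qKZB equations for all simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct elliptic weight functions, and with them elliptic dynamical $R$-matrices, for every simple Lie algebra and arbitrary highest weights. For small deformation parameter we solve the associated qKZB difference equations by elliptic hypergeometric integrals. We prove that these solutions are complete, that their monodromy is the qKZB system with modulus and step exchanged, and that they obey a heat equation and a modular three-term relation. The main tools are a bar complex for shuffle products and a factorization of the integrals into two series, each attached to a single elliptic curve.

## 1 Introduction

The elliptic weight functions of $\mathfrak{sl}_2$ have two uses. Felder, Rimányi and Varchenko [FRV] obtained from them, by means of shuffle products and a residue pairing, the elliptic stable envelopes of cotangent bundles of Grassmannians. Their original purpose was analytic. Felder, Tarasov and Varchenko [FTV1, FTV2] integrated a product of two weight functions, living on elliptic curves with moduli $\tau$ and $p$, against elliptic gamma functions. The integral solves the quantum Knizhnik–Zamolodchikov–Bernard (qKZB) equations with modulus $\tau$ and step $p$. Its monodromy is described by the same equations with $\tau$ and $p$ exchanged. For one-dimensional integrals, Felder and Varchenko [FV1, FV2] then proved completeness, a heat equation and modular relations, which together express an $\mathrm{SL}(3,\mathbb Z)$ symmetry. They posed the case of higher dimension as an open problem.

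Parts of this theory are known in higher rank. Weight functions for vector representations of $\mathfrak{gl}_N$ appear in [K1, RTV]. Konno used them to write integral solutions of an elliptic qKZ equation, which are conjectured to be fundamental [K2, Section 7]. Aganagic and Okounkov [AO] constructed elliptic stable envelopes for Nakajima varieties, and an application to the qKZB equations of quivers is announced in [B, Section 1.2.1]. Stable envelopes for the larger class of critical loci are developed in cohomology and $K$-theory in [COZZ]. In the trigonometric limit, Etingof and Varchenko [EV] proved orthogonality and the heat equation in all types, using traces of intertwiners.

Our main result is that the whole elliptic theory exists for an arbitrary simple Lie algebra, simply laced or not, and for arbitrary highest weights.

1. Weight functions exist, their shuffle products are isomorphisms, and reordering the factors gives solutions of the dynamical Yang–Baxter equation (Theorem 2.3, Proposition 2.7, Corollary 2.8).
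2. Hypergeometric integrals of weight functions solve the qKZB equations of these $R$-matrices, and the monodromy is given by the $R$-matrices of modulus $p$ (Theorem 3.4).
3. These solutions are complete (Theorem 3.5).
4. They obey the heat equation and the modular relation, with explicit constants (Theorem 3.6).

Throughout, the deformation parameter and the zeros and poles of each highest weight are small compared with the periods. The marked points are only required to be generic. As in [FTV1], the $R$-matrices are defined by weight functions. In higher rank we do not compare them with those of [AO] or [JKOS].

Two difficulties have to be overcome. First, no formula for weight functions is available in this generality. We obtain them from a bar complex whose terms have no cohomology. Second, the Stokes argument of [FV2] is impractical in many variables. We show instead that each integral factorizes as $\Psi\circ(\text{Fourier transform})\circ\Psi'^{-1}$, up to gamma factors. Here $\Psi$ and $\Psi'$ are difference operators in the dynamical parameter, and each depends on only one of the two curves. When two integrals are composed, the operators in the middle cancel.

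Several ingredients come from earlier work. Elliptic shuffle algebras go back to [FO], and pairings by nested contours to [TV, E, N]. Vanishing theorems for line bundles of degree zero underlie [AO, O], and Theorem 2.3 is an algebraic analogue of the nonabelian stable envelope of [O]. The factorization is modelled on the holomorphic blocks of gauge theory [NP].

### Notation

Let $\mathfrak h$ be a Cartan subalgebra of a simple Lie algebra. We identify it with its dual by an invariant form that is integral and positive definite on the root lattice $Q$. We write $Q_+$ for the semigroup generated by $0$ and the simple roots, $Q^*$ for the dual lattice, and $\mathfrak h_{\mathbb R}$ for the real span of $Q$.

For $\operatorname{Im}(\tau/\omega)>0$, let $\theta_{\omega,\tau}$ be the odd Jacobi theta function of the lattice $L=\mathbb Z\omega+\mathbb Z\tau$, with $\theta(z+\omega)=-\theta(z)$ and $\theta'(0)=1$. One has $\theta_{\tau,-\omega}(z)=e^{\pi\mathrm iz^2/\omega\tau}\theta_{\omega,\tau}(z)$. Each function $\theta=e^{\pi\mathrm icz^2}\theta_{\omega,\tau}$ obeys
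$$\theta(z+\ell)=\pm e^{2\pi\mathrm i\eta(\ell)(z+\ell/2)}\theta(z),\qquad \ell\in L,$$
with $\eta$ additive. For $\theta_{1,\tau}$ we have $\eta(1)=0$ and $\eta(\tau)=-1$. We often use the following fact.

**(V)** If $c\notin L$, the line bundle on $E=\mathbb C/L$ with multipliers $e^{2\pi\mathrm i\eta(\ell)c}$ is nontrivial of degree zero, so all its cohomology vanishes.

## 2 Shuffle products and weight functions

### 2.1 Spaces of theta functions

Fix $y\neq0$. A *highest weight* assigns to each simple root $\alpha$ a finite list of pairs $(a,b)\in\mathbb C^2$, in which no $a$ equals any $b$. We write it as
$$\psi_\alpha(t)=\prod_{(a,b)}\frac{\theta(t-b)}{\theta(t-a)},$$
and define its weight $\Lambda\in\mathfrak h$ by $y(\Lambda,\alpha)=\sum(a-b)$. Drinfeld polynomials correspond to pairs with $a-b=y(\alpha,\alpha)/2$.

Fix highest weights $\psi^1,\dots,\psi^n$ with weights $\Lambda_1,\dots,\Lambda_n$, and marked points $z\in\mathbb C^n$. Put $\psi_\alpha(t)=\prod_q\psi^q_\alpha(t-z_q)$. From now on $a$ and $b$ denote the poles and zeros in this product.

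Fix a sum of simple roots $\beta=\beta_1+\dots+\beta_m$ and put $y_{ij}=y(\beta_i,\beta_j)/2$. Let $S_\beta\subset S_m$ be the group preserving the sequence $(\beta_i)$. Let $r$ exceed the absolute values of all $y_{ij}$ and of all entries in the lists of the $\psi^q$. We assume that nonzero vectors of $L$ are longer than $4(m+1)r$.

We use variables $t_1,\dots,t_m$ and an extra index $0$, with $t_0=0$. For a total order $\sigma$ on $\{0,\dots,m\}$ set
$$\zeta_{ij}=\frac{\theta(t_i-t_j+y_{ij})}{\theta(t_i-t_j)},\qquad \zeta_{0j}=\psi_{\beta_j}(t_j),\qquad \zeta_{j0}=1,\qquad \zeta_\sigma=\prod_{i<_\sigma j}\zeta_{ij}.$$
For disjoint sets $A$, $B$ put $\zeta_{AB}=\prod_{i\in A,j\in B}\zeta_{ij}$ and $\beta_A=\sum_{i\in A}\beta_i$. We also write $T=\sum_it_i\beta_i\in\mathfrak h$.

Let $\mathcal J=\sum_\sigma\mathcal O\,\zeta_\sigma$, a coherent sheaf of meromorphic functions on $\mathbb C^m$. Let $\mathcal J'\subset\mathcal J$ be generated by those $\zeta_\sigma$ for which $0$ is not first in $\sigma$.

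**Definition 2.1.** For $\lambda\in\mathfrak h$, the space $\Theta(\lambda)=\Theta_\beta(z,\lambda)$ consists of the $S_\beta$-invariant sections $F$ of $\mathcal J$ such that
$$F(\dots,t_i+\ell,\dots)=e^{2\pi\mathrm i\eta(\ell)(\beta_i,\lambda+y\beta/2)}F(t),\qquad\ell\in L.\tag{2.1}$$
We call $\lambda$ *nonresonant* if $(\gamma,\lambda)+y(\gamma,\gamma)/2\notin L$ for all $\gamma\in Q_+$ with $0<\gamma\le\beta$.

**Example 2.2.** Take $\mathfrak{sl}_2$ with $(\alpha,\alpha)=2$ and $\psi^q=\theta(t+y)/\theta(t)$. Then $F\prod\theta(t_i-z_q)$ is entire and vanishes at $t_1=z_q$, $t_2=z_q-y$. Up to a shift of $\lambda$, we recover the space $\bar\Theta^+_m$ that [FRV] attaches to $T^*\mathrm{Gr}(m,n)$.

### 2.2 Restriction to fixed points

Given $t\in\mathbb C^m$, join $i$ and $j$ by an edge if $\zeta_{ij}$ or $\zeta_{ji}$ is not a unit at $t$. We call $t$ a *fixed point* if the resulting graph on $\{0,\dots,m\}$ is connected.

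We always take $z$ *generic*, meaning that the differences $z_q-z_{q'}$ avoid a discrete set. For now we require that no path in $\{1,\dots,m\}$, possibly of length zero, can link zeros or poles belonging to two different marked points. One more condition is added in Section 3.2.

At a fixed point each variable is then linked to exactly one $z_q$, and modulo $L$ we may take it within distance $mr$ of $z_q$. These representatives form a finite set $Z$. At a point of $Z$, each $\zeta_{ij}$ is a unit times the rational function obtained by replacing $\theta(w)$ with $w$. Hence the space
$$V=\Big(\bigoplus_{t\in Z}\mathcal J_t/\mathcal J'_t\Big)^{S_\beta}$$
does not depend on the elliptic curve. It is an additive version of Neguț's shuffle model [N] for a weight space of the simple module with highest weight $\psi$. Our proofs do not use this interpretation.

**Theorem 2.3.** *The space $V$ is finite dimensional, and for nonresonant $\lambda$ the restriction map $\Theta(\lambda)\to V$ is an isomorphism.*

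We denote the inverse by $\operatorname{Stab}_\lambda$ and call its values *weight functions*.

*Proof.* Let $\pi=(A_1,\dots,A_k,B)$ be an ordered partition of $\{0,\dots,m\}$ into nonempty blocks, with $0\in B$. Let $\mathcal J_\pi$ be generated by the $\zeta_\sigma$ with $\sigma$ refining $\pi$. With the multipliers (2.1) it defines a coherent sheaf $\mathcal J_\pi(\lambda)$ on $E^m$. Merging two adjacent blocks enlarges $\mathcal J_\pi$. Alternating sums of these inclusions give a complex
$$C_m\to\dots\to C_1\to C_0=\mathcal J(\lambda),\qquad C_k=\bigoplus_{\pi=(A_1,\dots,A_k,B)}\mathcal J_\pi(\lambda),$$
whose homology in degree zero is $(\mathcal J/\mathcal J')(\lambda)$.

*For $k\ge1$ the sheaf $C_k$ has no cohomology.* Put $A=A_1$ and divide $\mathcal J_\pi$ by $\zeta_{A\bar A}$, where $\bar A$ is the complement of $A$. The generators become invariant under simultaneous translation of the variables in $A$. The multiplier in this direction becomes $e^{2\pi\mathrm i\eta(\ell)c}$, with
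$$c=(\beta_A,\lambda+y\beta/2)-y(\beta_A,\beta-\beta_A)/2=(\beta_A,\lambda)+y(\beta_A,\beta_A)/2\notin L.\tag{2.2}$$
Thus, in suitable coordinates on $E^m=E\times E^{m-1}$, the sheaf is an external product of a line bundle as in (V) with a coherent sheaf. The Künneth formula proves the claim.

*The complex is exact away from the fixed points.* At such a point choose a connected component $X\not\ni0$ of the graph. Consider the last block of $\pi$ that meets $X$. If it is contained in $X$, call $\pi$ *split*, and let $\pi'$ be obtained by merging it with the next block.

The map $\pi\mapsto\pi'$ is a bijection from split to nonsplit partitions. The stalks of $\mathcal J_\pi$ and $\mathcal J_{\pi'}$ coincide, because all factors between $X$ and its complement are units. Assign to both $\pi$ and $\pi'$ the pair $(N,M)$, where $N$ is the number of blocks of $\pi'$ and $M$ is the number of elements outside $X$ that precede the last block meeting $X$.

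Every component of the differential other than $\pi\to\pi'$ lowers $(N,M)$ lexicographically. Indeed, the only other way to preserve $N$ is to merge the distinguished block of a split partition with a preceding block not contained in $X$, and this lowers $M$. So the stalk complex has a filtration whose quotients are sums of the exact complexes $\mathcal J_\pi\to\mathcal J_{\pi'}$.

The homology sheaves therefore have finite support and no higher cohomology. The two hypercohomology spectral sequences now give
$$H^0(\mathcal J(\lambda))\cong\bigoplus_{t\in Z}\mathcal J_t/\mathcal J'_t,\qquad H^{>0}(\mathcal J(\lambda))=0.$$
It remains to take $S_\beta$-invariants. ∎

By *parameters* we mean the periods, the generic point $z$, the nonresonant dynamical variables, and a common nonzero factor multiplying $y$ and the entries of all the $\psi^q$. For a section $F$ of $\mathcal J$, we write $\|F\|$ for the supremum of $|F\prod_{i<j}\theta(t_i-t_j)\prod_{i,a}\theta(t_i-a)|$ over a sufficiently large fixed compact set.

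**Lemma 2.4.** *The spaces $\Theta(\lambda)$ form a holomorphic vector bundle over the space of parameters, and $\operatorname{Stab}_\lambda$ is meromorphic in $\lambda\in\mathfrak h$. If $\theta=\theta_{1,\tau}$ and $\lambda$ stays at a positive distance from the resonances, then $\|\operatorname{Stab}_\lambda v\|=O(e^{C|\lambda|})$, locally uniformly in the other parameters.*

*Proof.* Near any point, translating and rescaling the $t_i$ makes the generators of $\mathcal J$ independent of the parameters up to units. So the family of sheaves is flat. The first two claims follow from the vanishing of $H^{>0}$ and Grauert's theorems on direct images.

For $\chi\in Q^*$ we have $\operatorname{Stab}_{\lambda+\chi}=\operatorname{Stab}_\lambda$ and $\operatorname{Stab}_{\lambda+\tau\chi}=e^{-2\pi\mathrm i(T,\chi)}\operatorname{Stab}_\lambda e^{2\pi\mathrm i(T,\chi)}$. This reduces the estimate to a compact set of $\lambda$. ∎

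### 2.3 Pairing

An *arrow* $i\to j$ is a hyperplane $t_j=t_i+\text{const}$ together with this orientation. Let $f$ be a meromorphic germ at $t^0$ whose poles lie on arrows that are all increasing for some order $\sigma$. If $0$ is first in $\sigma$, put
$$\operatorname{Res}f=(2\pi\mathrm i)^{-m}\oint_{|t_i-t_i^0|=\varepsilon_i}f\,dt,$$
with small radii increasing along $\sigma$. Otherwise put $\operatorname{Res}f=0$.

**Lemma 2.5.** *The number $\operatorname{Res}f$ vanishes unless every index can be reached from $0$ along arrows passing through $t^0$. It does not depend on $\sigma$ or on the radii.*

*Proof.* Suppose that $0$ is first in $\sigma$ and that $j$ is the first unreachable index. No arrow through $t^0$ ends at $j$, and the poles on arrows leaving $j$ lie outside the circle of $t_j$. So the $t_j$-integral vanishes.

If all indices are reachable, then $0$ is first in every allowed order. The radii that increase along all arrows form a convex set, on which the integral is constant. ∎

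Put $\rho=\prod_{i\neq j}\zeta_{ij}^{-1}$, where $0\le i,j\le m$. The poles of $\rho\zeta_\sigma\zeta_{\sigma'}$ lie on the arrows
$$t_j=t_i-y_{ij}\ \ (i\to j),\qquad t_j=a\ \ (0\to j),\qquad t_i=b\ \ (i\to0).$$
An arrow occurs only if it is increasing for both $\sigma$ and $\sigma'$. For germs $X=\sum h_\sigma\zeta_\sigma$ and $Y=\sum h'_\sigma\zeta_\sigma$ in $\mathcal J_t$, Lemma 2.5 gives
$$(X,Y)_t:=\sum_\sigma\operatorname{Res}(\rho\,h_\sigma\zeta_\sigma Y)=\sum_{\sigma,\sigma'}\operatorname{Res}(\rho\,h_\sigma\zeta_\sigma h'_{\sigma'}\zeta_{\sigma'})=\sum_{\sigma'}\operatorname{Res}(\rho\,Xh'_{\sigma'}\zeta_{\sigma'}).$$
Hence this number is independent of both decompositions. It is symmetric, and it vanishes if $X\in\mathcal J'_t$.

For an $S_\beta$-invariant function $\phi$ with $\phi/\rho$ holomorphic near $Z$, we obtain a bilinear form on $V$:
$$\langle X,Y\rangle_\phi=\frac1{|S_\beta|}\sum_{t\in Z}(X\phi/\rho,\,Y)_t .$$
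It depends only on $\phi$, and not on the curve used to define $\rho$. We write $\langle\ ,\ \rangle$ for $\langle\ ,\ \rangle_\rho$.

**Proposition 2.6.** *The form $\langle\ ,\ \rangle$ is nondegenerate on $V$.*

*Proof.* By Theorem 2.3, a nonzero vector is represented by a nonzero $F\in\Theta(\lambda)$ with $\lambda$ nonresonant. Starting from $H=F$, we eliminate the variables one by one.

Suppose that $H\neq0$ is a function of the variables in a nonempty set $A$, with the same multipliers as $F/\zeta_{A\bar A}$. Suppose also that its poles lie, modulo $L$, on diagonals and on hyperplanes $t_i=\text{const}$. By (2.2) and (V), applied to simultaneous translation, $H$ has a pole along some hyperplane $t_i=c$. So for some $k\ge0$ the function
$$\operatorname{res}_{t_i=c}\ (t_i-c)^kH\prod_{j\in A\smallsetminus\{i\}}\zeta_{ji}^{-1}$$
is nonzero. It has the same properties for the set $A\smallsetminus\{i\}$.

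After $m$ steps we reach a nonzero number of the form $(h\zeta_\sigma,F)_t$, where $h$ is a polynomial and $\sigma$ is the order of elimination, with $0$ first. By Lemma 2.5 the point $t$ is a fixed point, and we may translate it into $Z$. Averaging over $S_\beta$ completes the proof. ∎

### 2.4 Shuffle products and $R$-matrices

Divide the marked points into two groups, so that $\psi=\psi'\psi''$, with weights $\Lambda'$, $\Lambda''$. For $\beta=\beta'+\beta''$, let $F'\in\Theta_{\beta'}(z',\lambda)$ and $F''\in\Theta_{\beta''}(z'',\lambda-y(\Lambda'-\beta'))$. Define
$$F'*F''=\sum_{\substack{A\sqcup B=\{1,\dots,m\}\\ \beta_A=\beta'}}F'(t_A)\,F''(t_B)\,\zeta_{AB}\prod_{j\in B}\psi'_{\beta_j}(t_j).\tag{2.3}$$

**Proposition 2.7.** *The shuffle product is associative. For generic $\lambda$ it is an isomorphism*
$$\bigoplus_{\beta'+\beta''=\beta}\Theta_{\beta'}(z',\lambda)\otimes\Theta_{\beta''}(z'',\lambda-y(\Lambda'-\beta'))\to\Theta_\beta(z,\lambda).$$

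*Proof.* Associativity and (2.1) are read off from (2.3). Locally, a summand is a combination of products attached to orders with two extra indices: first an order on $A\cup\{0'\}$, then an order on $B\cup\{0''\}$. At a given point let $X$ and $Y$ be the sets of variables linked to $z'$ and to $z''$. They are disjoint, and the factors between them are units. So we can interlace the orders on $X\cup\{0'\}$ and $Y\cup\{0''\}$ in such a way that $0'=0''$, changing the product only by a unit. Thus each summand lies in $\mathcal J$.

At a fixed point, $\mathcal J/\mathcal J'$ is the tensor product of the corresponding quotients for $X$ and $Y$. Hence $V=\bigoplus V'_{\beta'}\otimes V''_{\beta''}$. If $A$ meets $Y$, the summand lies in $\mathcal J'$. So $F'*F''$ restricts to zero unless $\beta'\le\beta_X$. If $\beta'=\beta_X$, only $A=X$ contributes, and it gives a unit times $F'\otimes F''$. By Theorem 2.3 the map is block triangular with invertible diagonal blocks. ∎

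Let $V_q$ be the direct sum over $0\le\gamma\le\beta$ of the spaces $V$ attached to $\psi^q$ and $\gamma$, the summand having weight $\Lambda_q-\gamma$. For vectors $v_q\in V_q$ of weights $h^{(q)}$ put
$$\mathcal W_{1\dots n}(v_1\otimes\dots\otimes v_n)=\operatorname{Stab}_\lambda(v_1)(t-z_1)*\operatorname{Stab}_{\lambda-yh^{(1)}}(v_2)(t-z_2)*\cdots .$$
For generic $\lambda$, this identifies the part of $V_1\otimes\dots\otimes V_n$ of weight $\sum\Lambda_q-\beta$ with $\Theta_\beta(z,\lambda)$. Define $R_{12}(z_1-z_2,\lambda)=P\,\mathcal W_{21}^{-1}\mathcal W_{12}$, where $P$ is the flip. It is meromorphic, being a transition matrix between two meromorphic bases.

**Corollary 2.8.** *On these weight spaces we have $R_{21}R_{12}=1$ and, with spectral parameter $z_q-z_{q'}$ in $R_{qq'}$,*
$$R_{12}(\lambda-yh^{(3)})\,R_{13}(\lambda)\,R_{23}(\lambda-yh^{(1)})=R_{23}(\lambda)\,R_{13}(\lambda-yh^{(2)})\,R_{12}(\lambda).$$

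*Proof.* The first identity is clear. By associativity, both sides of the second equal $\mathcal W_{321}^{-1}\mathcal W_{123}$ followed by the reversal of the factors. ∎

## 3 Hypergeometric solutions of the qKZB equations

From now on we impose the zero weight condition $\Lambda_1+\dots+\Lambda_n=\beta$.

### 3.1 The phase function

For a function $f$ of one variable put
$$f[t]=\prod_{1\le i\neq j\le m}\frac{f(t_i-t_j-y_{ij})}{f(t_i-t_j)}\ \prod_{i=1}^m\prod_{(a,b)}\frac{f(t_i-b)}{f(t_i-a)},$$
where $(a,b)$ runs over the list of $\psi_{\beta_i}$. This operation is multiplicative in $f$ and ignores constant factors. We have $\rho=1/\theta[t]$. Define $\kappa\in\mathfrak h$ by $(\kappa,\alpha)=\frac12\sum(b^2-a^2)$, summed over the list of $\psi_\alpha$. The zero weight condition gives
$$\frac{f[t]}{f[0]}=1,\quad e^{y(T,\beta)},\quad e^{y(T,T)/2+(T,\kappa)}\qquad\text{for}\qquad f(w)=e^w,\quad e^{w^2/2},\quad e^{w^3/6}.\tag{3.1}$$

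The elliptic gamma function
$$\Gamma(w;\tau,p)=\prod_{k,l\ge0}\frac{1-e^{2\pi\mathrm i((k+1)p+(l+1)\tau-w)}}{1-e^{2\pi\mathrm i(kp+l\tau+w)}}$$
is symmetric in $\tau$ and $p$. Writing $\doteq$ for equality up to a factor independent of $w$, we have
$$\Gamma(w+p)\doteq e^{\pi\mathrm iw}\theta_{1,\tau}(w)\Gamma(w),\qquad \Gamma(w)\Gamma(-w)\theta_{1,\tau}(w)\theta_{1,p}(w)\doteq1.\tag{3.2}$$

A *frame* is a triple $x=(\omega,\tau,p)$ such that $|\omega|$, $|\omega|\operatorname{Im}(\tau/\omega)$ and $|\omega|\operatorname{Im}(p/\omega)$ all exceed $4(m+1)r$. Its *left* and *right* theta functions are $\theta_{\omega,\tau}$ and $\theta_{\omega,p}$. We mark the objects built from them by superscripts $\tau$ and $p$. Put $\Gamma_x(w)=\Gamma(w/\omega;\tau/\omega,p/\omega)$ and $\Phi=\Phi_x=\Gamma_x[t]$. We describe the integration cycles for $\omega=1$. For other frames they are obtained by rescaling.

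**Lemma 3.1.** *Let $G$ be a section of $\mathcal J^p$. Modulo $\mathbb Z$, the poles of $\Phi\zeta^\tau_\sigma G$ lie on the arrows*
$$t_j=t_i-y_{ij}+kp+l\tau\ \ (i\to j),\qquad t_j=a+kp+l\tau\ \ (0\to j),\qquad t_i=b-kp-l\tau\ \ (i\to0),$$
*with $k,l\ge0$. An arrow with $k=0$ occurs only if it is increasing for $\sigma$.*

*Proof.* We may take $G=\zeta^p_{\sigma'}$. Let $i<_\sigma j$ be nonzero and put $w=t_i-t_j$. By (3.2) this pair contributes a constant times
$$\Gamma(w-y_{ij})\,\Gamma(-w-y_{ij})\,\theta_{1,\tau}(w+y_{ij})\,\theta_{1,p}(\pm w+y_{ij}).$$
The first theta function cancels the poles with $k=0$ of the second gamma function.

Similarly, a pair $(a,b)$ contributes $\Gamma(a-t_j)\Gamma(t_j-b)$ times two theta functions. One of them is $\theta_{1,\tau}(t_j-b)$ if $0<_\sigma j$, and $\theta_{1,\tau}(t_j-a)$ otherwise. ∎

### 3.2 Integration cycles

Consider open sets $D_1,\dots,D_m\subset\mathbb C/\mathbb Z$, bounded by finitely many circular arcs and horizontal segments. Each is to contain all points with $\operatorname{Im}t\gg0$ and no point with $\operatorname{Im}t\ll0$. We call them *admissible* for a set of arrows if

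* $\bar D_i+v\subset D_j$ for each arrow $t_j=t_i+v$ with $i,j\neq0$;
* $D_j$ contains the points given by the arrows $0\to j$, and $\bar D_j$ avoids those given by the arrows $j\to0$.

We write $\partial D=\prod_j\partial D_j$, with the boundary orientation. Let $\sigma_j$ be the position of $j$ in $\sigma$ minus the position of $0$.

**Lemma 3.2.** *For generic $z$, admissible sets exist for the arrows of Lemma 3.1. If a meromorphic function has its poles on a subset of these arrows, then its integral over $\partial D$ is the same for all $D$ admissible for that subset.*

*Proof.* The half-cylinders $U_j(H)=\{\operatorname{Im}t>H-r\sigma_j\}$ satisfy the first condition with room to spare. For $N\ge1$, let $B_N$ be the union of the discs of radius $N\varepsilon$ around the points obtained from the poles $a$ by subtracting at most $N-1$ of the numbers $y_{ij}$. Let $B_N$ be empty for $N\le0$. For large $H$ and small $\varepsilon$ put
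$$D_j=U_j(H)\cup\bigcup_{k,l\ge0}\big(B_{(m+1)k+\sigma_j}+kp+l\tau\big).\tag{3.3}$$
The index $(m+1)k+\sigma_j$ increases by at least one along every arrow. This gives all the required inclusions.

The discs belonging to $z_q$ lie in $z_q+U_j(0)$, whereas the poles $j\to0$ belonging to $z_q$ lie below this set. Only finitely many discs lie below any given height. So for generic $z$ and small $\varepsilon$ the discs also avoid the poles $j\to0$ of the other marked points.

Now let $D$ and $D'$ be admissible. The sets $D_j\cup(D'_j\cap U_j(H))$ are admissible for every real $H$. They remain so if slightly different values of $H$ are used for different $j$. By Cauchy's theorem, applied to one variable at a time, the integral is independent of $H$. So it is the same for $D$ and $D\cup D'$, and by symmetry for $D'$. ∎

The manifold $(\mathbb C/\mathbb Z)^m$ is Stein. By Cartan's theorem B, every section $F$ of $\mathcal J^\tau$ on it can be written as $\sum h_\sigma\zeta^\tau_\sigma$ with entire periodic $h_\sigma$. For a periodic section $G$ of $\mathcal J^p$ set
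$$I(F,G)=\frac1{(2\pi\mathrm i)^m|S_\beta|}\sum_\sigma\int_{\partial D^\sigma}\Phi\,h_\sigma\zeta^\tau_\sigma\,G\,dt,\tag{3.4}$$
where $D^\sigma$ is admissible for $\sigma$.

Decompose $G$ as well. By Lemma 3.2, each term of the double sum may be integrated over the cycle attached to either of its two orders, the second cycle being defined with $\tau$ and $p$ exchanged. As in Section 2.3, it follows that $I(F,G)$ is independent of the decomposition and is symmetric under $(F,\tau)\leftrightarrow(G,p)$.

**Definition 3.3.** For $F\in\Theta^\tau(\lambda)$ and $G\in\Theta^p(-\mu)$, the *hypergeometric pairing* is
$$u_x(F,G)=u_x(z;F,G)=e^{2\pi\mathrm i(\lambda,\mu)/\omega y}\,I(F,G).$$

For $\mathfrak{sl}_2$, with $y=2\eta$ and the sign of $\mu$ reversed, the integrand is that of the universal hypergeometric function of [FV1].

The pairing is holomorphic in the parameters. Indeed, admissibility is an open condition, and theorem B applies on the product with a polydisc of parameters. By the open mapping theorem, the $h_\sigma$ can be chosen of size $O(\|F\|)$ on any given compact set. In particular $|I(F,G)|\le C\|F\|\|G\|$, locally uniformly in the parameters and with $C$ independent of $\lambda$ and $\mu$.

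### 3.3 The qKZB equations and their monodromy

Let $x=(1,\tau,p)$ and let $\lambda$ be generic. By Proposition 2.7, the space $\Theta^\tau(z,\lambda)$ is spanned by products $F'*F''$ in which $F''$ belongs to the single point $z_q$ and has a definite weight $h$. Define
$$K^p_q(F'*F'')=F''(t-p)*F'\in\Theta^\tau(z+pe_q,\lambda+yh),$$
where $e_q$ is the $q$-th basis vector of $\mathbb C^n$. In the basis $\mathcal W_{1\dots n}$, we move the $q$-th factor to the last place, apply this rule, and move it back from the first place. This gives
$$K^p_q=R_{q,q-1}(z_q-z_{q-1}+p)\cdots R_{q1}(z_q-z_1+p)\ \Gamma_q\ R_{qn}(z_q-z_n)\cdots R_{q,q+1}(z_q-z_{q+1}).$$
Here $(\Gamma_qf)(\lambda)=f(\lambda-yh^{(q)})$, and $R_{qq'}$ is taken at $\lambda-y\sum_{j<q',\,j\neq q}h^{(j)}$. This is the qKZB operator [FTV2] of the $R$-matrices of Section 2.4. Define $K_q^\tau$ on $\Theta^p$ in the same way, with $\tau$ and $p$ exchanged. Note that $\Theta^p(z+pe_q,-\mu)=\Theta^p(z,-\mu)$.

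**Theorem 3.4.** *For $q=1,\dots,n$ and generic $z$, $\lambda$, $\mu$,*
$$u_x(z+pe_q;K^p_qF,G)=e^{2\pi\mathrm i(\Lambda_q,\,\mu-y\beta/2)}\,u_x(z;F,G),$$
$$u_x(z+\tau e_q;F,K^\tau_qG)=e^{-2\pi\mathrm i(\Lambda_q,\,\lambda+y\beta/2)}\,u_x(z;F,G).$$

Take $G$ to be a shuffle product of weight functions of weight vectors. It changes only by a constant when $z_q$ is shifted by $p$. The first identity then says that the linear form $u_x(z;\cdot\,,G)$, multiplied by an exponential in $z$, solves the qKZB equations of the dual $R$-matrices $(R^{-1})^*$. The second identity gives the monodromy of these solutions.

*Proof.* Consider the summand $(A,B)$ of (2.3). Let $\tilde t$ be obtained from $t$ by adding $p$ to the variables in $B$. By (3.2),
$$\Phi_{z+pe_q}(\tilde t)\,\zeta^\tau_{BA}(\tilde t)\prod_{i\in A}\psi''_{\beta_i}(t_i-p)=e^{\pi\mathrm iy((\beta_B,\Lambda')-(\beta_A,\Lambda_q))}\,\Phi_z(t)\,\zeta^\tau_{AB}(t)\prod_{j\in B}\psi'_{\beta_j}(t_j).$$
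Also $G(\tilde t)=e^{2\pi\mathrm i(\beta_B,\mu-y\beta/2)}G(t)$, and the prefactor in Definition 3.3 is multiplied by $e^{2\pi\mathrm i(\Lambda_q-\beta_B,\mu)}$. Since $\Lambda'=\beta-\Lambda_q$, the product of the three constants is the one in the theorem.

It remains to compare the cycles. We compute both sides by decomposing $G$. The substitution turns a decomposition of $G$ into another one. Before the substitution, the arrows from the group $(A,z')$ to the group $(B,z_q)$ have $k\ge0$, and those in the opposite direction have $k\ge1$. After it they have $k\ge1$ and $k\ge0$, respectively. These are the arrows of the corresponding summand of $F''(t-p)*F'$. So admissible sets are translated into admissible sets, and Lemma 3.2 proves the first identity. The second follows by symmetry. ∎

### 3.4 Completeness, heat equation and modular transformations

Let $F_s^\mu\in\Theta(\mu)$ and $G_s^\mu\in\Theta(-\mu)$ be dual bases with respect to $\langle\ ,\ \rangle$, formed with the right theta function of $x$. Let $L$ be its lattice.

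Given $0\neq\ell\in L$, fix $\epsilon\in\mathfrak h$ such that $(\gamma,\epsilon)\notin\mathbb R\ell+L$ for $0<\gamma\le\beta$. For small $r$, the contour $\epsilon+\ell\mathfrak h_{\mathbb R}$ and its negative stay at a positive distance from the resonances. In the next two theorems $\beta$, $\tau$, $p$ and $\epsilon$ are arbitrary, and $r$ is sufficiently small in terms of them. The dynamical parameters of $F$ and $G$ are nonresonant.

**Theorem 3.5.** *Let $x=(1,\tau,p)$, $x^-=(-1,-p,-\tau)$ and $\ell=1$. For $\gamma\in Q$, $F\in\Theta^\tau(\lambda)$ and $G\in\Theta^\tau(-\lambda-y\gamma)$,*
$$\int_{\epsilon+\mathfrak h_{\mathbb R}/Q^*}\sum_su_x(F,G_s^\mu)\,u_{x^-}(F_s^\mu,G)\,d\mu=\delta_{\gamma,0}\,\langle F,G\rangle,$$
*where $d\mu$ is the invariant measure of total mass one.*

Thus, for generic $\lambda$, every finitely supported linear form on $\bigoplus_\gamma\Theta^\tau(z,\lambda+y\gamma)$ is an integral of the forms $u_x(z;\cdot\,,G_s^\mu)$. By Theorem 3.4, every solution of the qKZB equations on $z+p\mathbb Z^n$ with such an initial value is a superposition of hypergeometric solutions.

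Put $\xi=yT+\kappa$, and let $g_{c,c'}$ act on $\Theta(\lambda)$ as multiplication by
$$g_{c,c'}(t,\lambda)=\exp\Big(\frac{\pi\mathrm i}{y}\big(2c(\xi,\lambda)+c'(\lambda,\lambda)\big)+\pi\mathrm icy(T,\beta)\Big).$$
It maps the space $\Theta(\lambda)$ of $\theta(w)$ onto that of $e^{\pi\mathrm icw^2}\theta(w)$. We consider two sets of data. In the second we assume $\operatorname{Im}(p/\tau)>0$.

| | $x$ | $x'$ | $x''$ | $\ell$ | $g_1$ | $g_2$ | $g_3$ |
|---|---|---|---|---|---|---|---|
| heat | $(1,\tau,\tau+p)$ | $(1,\tau+p,p)$ | $(1,\tau,p)$ | $-\tau-p$ | $g_{0,1}$ | $g_{0,-1}$ | $g_{0,1}$ |
| modular | $(1,\tau,p)$ | $(p,-1,-\tau)$ | $(\tau,-1,p)$ | $1-p$ | $g_{1/\tau,\,p/\tau}$ | $g_{1/p,\,-\tau/p}$ | $g_{-1/\tau p,\,1/\tau p}$ |

The associated constants are
$$C_{\rm heat}=\exp\Big(-\frac{\pi\mathrm iy}2\Big((\beta,\beta)+\sum_i(\beta_i,\beta_i)\Big)\Big),\qquad C_{\rm mod}=e^{P}[0]\ e^{\pi\mathrm i(\kappa,\kappa)/\tau py},$$
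where
$$P(w)=-\frac{\pi\mathrm i}{\tau p}\Big(\frac{w^3}3+(\tau-p+1)\frac{w^2}2+(\tau^2+p^2+3\tau p+3\tau-3p+1)\frac w6\Big).$$

**Theorem 3.6.** *Take either row of the table. Suppose that the Gaussian $e^{\pi\mathrm ic'(\mu,\mu)/y}$ in $g_2$ decays on $\ell\mathfrak h_{\mathbb R}$, and normalize the invariant measure $d\mu$ so that its integral is one. Let $F\in\Theta(\lambda)$ for the left theta function of $x$, and $G\in\Theta(-\nu)$ for the right theta function of $x'$. Then*
$$\int_{\epsilon+\ell\mathfrak h_{\mathbb R}}\sum_su_x(F,G_s^\mu)\,u_{x'}(g_2F_s^\mu,G)\,d\mu=C\,u_{x''}(g_1F,g_3G),$$
*with $C=C_{\rm heat}$ or $C=C_{\rm mod}$, respectively.*

For $m=1$ the constants agree with those found in [FV2]. The second modular relation of [FV2] follows from the symmetry of (3.4). The proofs of Theorems 3.5 and 3.6 are given in Section 6.

## 4 Vertex series

In this section there is a single lattice $L$, with theta function $\theta$. Let $\Xi$ be the set of numbers $c-c'+jy/2$, where $j\in\mathbb Z$ and each of $c$, $c'$ is $0$, a pole $a$ or a zero $b$. A *step* is a number $p$ with $kp\notin\Xi+L$ for all integers $k\neq0$.

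### 4.1 Translation of variables

Put $(w)_k=\theta(w)\theta(w+p)\cdots\theta(w+(k-1)p)$ and $(w)_{-k}=1/(w-kp)_k$ for $k\ge0$. For $\mathbf d\in\mathbb Z_{\ge0}^m$ write $d=\sum d_i\beta_i$ and $d_0=0$. Define
$$A^p_{\mathbf d}(t)=\prod_{1\le i\ne j\le m}\frac{(t_i-t_j-y_{ij})_{d_i-d_j}}{(t_i-t_j)_{d_i-d_j}}\prod_i\prod_{(a,b)}\frac{(t_i-b)_{d_i}}{(t_i-a)_{d_i}},\qquad \Psi^p_{\mathbf d}F=A^p_{\mathbf d}(t)\,F(t+p\mathbf d).$$

**Lemma 4.1.** *If $F\in\Theta(\lambda)$, then $\Psi^p_{\mathbf d}F$ has the multipliers of $\Theta(\lambda+yd)$, and its germ at each $t\in Z$ lies in $\mathcal J_t$.*

*Proof.* Regard $\zeta_{ij}$ as a function of $t_i-t_j$. Then
$$A^p_{\mathbf d}=\prod_{\substack{0\le i,j\le m\\ d_i>d_j}}\ \prod_{k=1}^{d_i-d_j}\frac{\zeta_{ji}(t_j-t_i-(k-1)p)}{\zeta_{ij}(t_i-t_j+kp)}.\tag{4.1}$$
Its multiplier in $t_i$ is $e^{2\pi\mathrm i\eta(\ell)c}$, with $c=yd_i(\beta_i,\beta)-2\sum_{j\geq1}y_{ij}(d_i-d_j)=y(\beta_i,d)$.

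At a point of $Z$, every factor whose argument is shifted by a nonzero multiple of $p$ is a unit. So $A^p_{\mathbf d}(t)\zeta_\sigma(t+p\mathbf d)$ is a unit times $\zeta_{\sigma(\mathbf d)}(t)$. Here the order $\sigma(\mathbf d)$ sorts the indices by increasing $d_i$ and breaks ties by $\sigma$. ∎

Summing over all $\mathbf d$ with given $d\in Q_+$, we obtain maps $\Psi^p_d\colon\Theta(\lambda)\to V$. The map $\Psi^p_0$ is the restriction isomorphism.

### 4.2 Gauge transformations

**Lemma 4.2.** *Let $\tilde\Psi$ be formed with $\tilde\theta=e^{\pi\mathrm icw^2}\theta$ and the step $\tilde p=p+\ell$, where $\ell\in L$. Put $g=g_{c,c'}$ with $c'=c\tilde p+\eta(\ell)$. Then for $F\in\Theta(\lambda)$,*
$$\tilde\Psi^{\tilde p}_{\mathbf d}\big(g(t,\lambda)F\big)=g(t,\lambda+yd)\,\Psi^p_{\mathbf d}F .$$

*Proof.* We make the two changes in turn. Replacing $p$ by $p+\ell$ multiplies $(w)_k$ by $e^{\pi\mathrm i\eta(\ell)k(k-1)w}$ times a constant. So it multiplies $A_{\mathbf d}$ by $e^{\pi\mathrm i\eta(\ell)y(d,d-\beta)}$. Together with (2.1), this gives
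$$\Psi^{p+\ell}_{\mathbf d}F=e^{2\pi\mathrm i\eta(\ell)((d,\lambda)+y(d,d)/2)}\,\Psi^p_{\mathbf d}F,\tag{4.2}$$
which is the case $c=0$.

Replacing $\theta$ by $\tilde\theta$ multiplies $A^p_{\mathbf d}$ by $f[t+p\mathbf d]/f[t]$, where $f(w)=\exp\big(2\pi\mathrm ic(w^3/6p-w^2/4+pw/12)\big)$. By (3.1) this ratio is $\exp\big(2\pi\mathrm ic((\xi,d)+yp(d,d-\beta)/2)\big)$. Multiplying it by $g_{c,cp}(t+p\mathbf d,\lambda)$ gives $g_{c,cp}(t,\lambda+yd)$, which is the case $\ell=0$. ∎

### 4.3 Orthogonality

**Proposition 4.3.** *Let $\gamma\in Q_+$, let $\lambda$ be generic, and let $F\in\Theta(\lambda)$, $G\in\Theta(-\lambda-y\gamma)$. Then*
$$\sum_{d+f=\gamma}\langle\Psi^p_dF,\Psi^{-p}_fG\rangle=\delta_{\gamma,0}\langle F,G\rangle.$$

*Proof.* Let $\gamma\ne0$, and fix $\boldsymbol\delta\in\mathbb Z_{\geq0}^m$ with $\sum\delta_i\beta_i=\gamma$. We show that
$$S(p)=\sum_{\mathbf d+\mathbf f=\boldsymbol\delta}\ \sum_{t\in Z}(\Psi^p_{\mathbf d}F,\Psi^{-p}_{\mathbf f}G)_t$$
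vanishes. It is holomorphic in $p$ outside a discrete set. By (4.2), each term is multiplied by $e^{2\pi\mathrm i\eta(\ell)((\gamma,\lambda)+y(\gamma,\gamma)/2)}$ when $p$ is shifted by $\ell$. In view of (V), it suffices to prove that $S$ is entire.

Put $w=t-p\mathbf f$. The definition of $(\,\cdot\,)_k$ gives $\rho(t)A^{-p}_{\mathbf f}(t)=\rho(w)A^p_{\mathbf f}(w)$ and $A^p_{\mathbf f}(w)A^p_{\mathbf d}(t)=A^p_{\boldsymbol\delta}(w)$. Write $F=\sum h_\sigma\zeta_\sigma$ on $\mathbb C^m$. Then $S(p)$ is the sum of the residues, at the points $t-p\mathbf f$, of the functions
$$\phi_\sigma(w)=\rho(w)\,A^p_{\boldsymbol\delta}(w)\,(h_\sigma\zeta_\sigma)(w+p\boldsymbol\delta)\,G(w).$$
The sum $\sum_\sigma\phi_\sigma$ is elliptic, and a lattice translation only changes the decomposition of $F$. So each point may be replaced by any translate under $L^m$.

We read off the poles of $\phi_\sigma$ from (4.1). If $\delta_i=\delta_j$, the arrows between $i$ and $j$ are increasing for $\sigma$. If $N=\delta_j-\delta_i>0$, the only poles between $i$ and $j$ are the arrows $i\to j$ given by
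$$w_j=w_i-y_{ij}-kp,\qquad\text{or}\quad w_j=a-kp\ \text{ if } i=0,\qquad 0\le k\le N.$$
Thus all arrows are increasing for the order $\sigma(\boldsymbol\delta)$, *whatever the value of $p$*.

For generic $p$, induction along chains of arrows shows that a point at which all indices are reachable has the form $t-p\mathbf f$ modulo $L^m$, with $t\in Z$ and $0\le f_i\le\delta_i$. By Lemma 2.5, $S(p)$ is therefore the sum of all residues modulo $L^m$.

Now let $p$ tend to an arbitrary $p_0$. Choose the representatives so that points which collide modulo $L^m$ collide in $\mathbb C^m$. Around each limit point take a fixed torus with radii increasing along $\sigma(\boldsymbol\delta)$. (If $0$ is not first in this order, all residues of $\phi_\sigma$ vanish.) Shrinking the circles one by one, starting with the smallest, shows that the normalized integral of $\phi_\sigma$ over this torus is the sum of its residues at the nearby points. The integral is holomorphic at $p_0$. Hence $S$ is entire. ∎

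**Corollary 4.4.** *Let $\Delta\in V\otimes V$ be the canonical element of $\langle\ ,\ \rangle$. For generic $\mu$ and $\gamma\in Q_+$,*
$$\sum_{f+f'=\gamma}\sum_s\Psi^{-p}_fG_s^{\mu+yf}\otimes\Psi^p_{f'}F_s^{\mu+yf}=\delta_{\gamma,0}\,\Delta .$$

*Proof.* Consider two block matrices indexed by $\mu+yQ$. The matrix $\mathsf A$ has the entry $\Psi^p_d\colon\Theta(\lambda)\to V$ at $(\lambda+yd,\lambda)$. The matrix $\mathsf B$ has the entry $v\mapsto\sum_s\langle v,\Psi^{-p}_fG^\lambda_s\rangle F^\lambda_s$ at $(\lambda,\lambda-yf)$. Both are triangular with invertible diagonal entries, for a partial order with finite intervals. Proposition 4.3 says that $\mathsf{BA}=1$. Hence $\mathsf{AB}=1$, which is the claim. ∎

## 5 Factorization of the hypergeometric pairing

We call a frame *Diophantine* if there is $N_0$ such that
$$|c-c'+jy/2+k_0\omega+k_1\tau+k_2p|\ge(2+|j|+|k|)^{-N_0}$$
for all elements $c-c'+jy/2$ of $\Xi$ and all $0\neq k\in\mathbb Z^3$. By the Borel–Cantelli lemma almost every frame is Diophantine. The same holds on any real hyperplane in the space of frames, because each of these linear forms is nonconstant on it.

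Write $\underline w=\operatorname{Im}(w/\omega)$ for numbers and for vectors in $\mathfrak h$. For $D\in\mathfrak h_{\mathbb R}$ put
$$\mathcal E(D)=\frac{\pi\underline y}{\underline\tau\,\underline p}(D,D)+2\pi\big(D,\ \underline\lambda/\underline\tau-\underline\mu/\underline p\big).$$

**Theorem 5.1.** *Let $x$ be Diophantine. Suppose that $\underline y<0$, or that $\underline y=0$ and $(\alpha,\underline\mu/\underline p-\underline\lambda/\underline\tau)$ is sufficiently large for all simple roots $\alpha$. Then*
$$u_x(F,G)=\sum_{d,f\in Q_+}e^{2\pi\mathrm i(\lambda+yd,\ \mu-yf)/\omega y}\ \langle\Psi^p_dF,\Psi^\tau_fG\rangle_{\Phi_x}.\tag{5.1}$$
*With $D=\underline pd+\underline\tau f$, the term $(d,f)$ is bounded by*
$$\big|e^{2\pi\mathrm i(\lambda,\mu)/\omega y}\big|\,\|F\|\,\|G\|\,\exp\big(\mathcal E(D)+C(1+|D|+|\lambda|+|\mu|)\big),\tag{5.2}$$
*where $C$ does not depend on $\lambda$, $\mu$, $d$, $f$.*

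*Proof.* We may take $\omega=1$.

*Choice of the cycles.* We use the sets (3.3), with $H$ large and $\varepsilon=H^{-N_1}$, where $N_1$ is a large constant. The number of discs below height $H+C$ is polynomial in $H$. By the Diophantine condition, discs with different centres are disjoint.

We move the horizontal lines slightly, avoiding polynomially many intervals of length $O(H\varepsilon)$, so that they miss all discs. We can arrange at the same time that, on the cycles, every argument of a gamma or theta function has distance at least $\varepsilon$ from the points $\mathbb Z+k\tau+lp$ with $|k|,|l|\le CH$. For two variables on circles this is automatic, because their radii are different multiples of $\varepsilon$.

All cycles now lie in $K^m$, where the compact set $K\subset\mathbb C/\mathbb Z$ is a disjoint union of small closed discs and one annulus of bounded width near height $H$. So $I(F,G)=\sum_RI_R$, summed over the connected components $R$ of $K^m$.

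*Each $I_R$ is independent of the decomposition of $F$.* By Runge's theorem, the indicator function of $R$ is a uniform limit on $K^m$ of entire periodic functions $\varphi$. Then $I_R=\lim I(\varphi F,G)$, and the right-hand side depends only on $F$ and $G$.

*Estimate of the phase function.* Put $\theta_0(w)=\Gamma(w+p)/\Gamma(w)$. By quasi-periodicity,
$$\log|\theta_0(w)|=\pi(\underline w^2/\underline\tau-\underline w)+\log\operatorname{dist}(w,\mathbb Z+\tau\mathbb Z)+O(1).$$
Among $O(H)$ consecutive points $w+jp$, at most $1+CH\delta^{1/N_0}$ lie within distance $\delta$ of the lattice, by the Diophantine condition. If none lies within distance $\varepsilon$, the logarithms of the distances therefore add up to $O(H)$.

Summing over $j$, we find that on the cycles $\log|\Gamma(w)|$ equals, up to $O(H)$, a cubic polynomial in $\underline w$ with leading term $\pi\underline w^3/(3\underline\tau\,\underline p)$. The computation (3.1), applied to imaginary parts, gives
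$$\log|\Phi(t)|=\pi\underline y\,(\underline T,\underline T)/(\underline\tau\,\underline p)+O(H).$$

*Estimate of $I_R$.* A translation by a vector of $\tau\mathbb Z^m$ brings $R$ into a fixed compact set. On that set $F$ has a decomposition with coefficients of size $O(\|F\|)$. We transport it back by (2.1) and use it to compute $I_R$. On the cycles, its terms are bounded by
$$\|F\|\exp\big(2\pi(\underline T,\underline\lambda)/\underline\tau+O(H+|\lambda|)\big).$$
The function $G$ is bounded in the same way. Hence, for any $t\in R$,
$$|I_R|\le\|F\|\|G\|\exp\big(\mathcal E(\underline T)+C(H+|\lambda|+|\mu|)\big).\tag{5.3}$$

All the $\underline t_i$ are bounded below. If one factor of $R$ is the annulus, then $\underline T$ lies within bounded distance of the cone spanned by the simple roots, and its length is of order $H$. Under either hypothesis of the theorem, the total contribution of these components tends to zero as $H\to\infty$.

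*The remaining components.* They are polydiscs with centres $t^0+p\mathbf d+\tau\mathbf f$. The radii in (3.3) increase along arrows. If a circle is missing for some $\sigma$, then some index is unreachable. By Lemma 2.5, in all cases
$$I_R=|S_\beta|^{-1}\sum_\sigma\operatorname{Res}(\Phi h_\sigma\zeta^\tau_\sigma G),$$
and this vanishes unless $t^0\in Z$.

By (3.2) and (2.1), we have $(\Phi FG)(t+p\mathbf d)=e^{2\pi\mathrm i(d,\mu)}\,\Phi\cdot\Psi^p_{\mathbf d}F\cdot G$. Now shift by $\tau\mathbf f$ and use the multipliers of Lemma 4.1:
$$(\Phi FG)(t+p\mathbf d+\tau\mathbf f)=e^{2\pi\mathrm i((d,\mu)-(f,\lambda+yd))}\ \Phi\cdot\Psi^p_{\mathbf d}F\cdot\Psi^\tau_{\mathbf f}G .$$
By the proof of Lemma 4.1, the terms $h_\sigma\zeta^\tau_\sigma$ turn into a decomposition of the germ $\Psi^p_{\mathbf d}F$. So $e^{2\pi\mathrm i(\lambda,\mu)/y}I_R$ is exactly the contribution of $(t^0,\mathbf d,\mathbf f)$ to (5.1).

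Taking $H=O(1+|D|)$ in (5.3) gives (5.2), and hence absolute convergence. Letting $H\to\infty$ gives (5.1). ∎

## 6 Proof of Theorems 3.5 and 3.6

Write $k_x(\lambda,\mu)=e^{2\pi\mathrm i(\lambda,\mu)/\omega y}$. In this section $\rho$ is formed with the right theta function of $x$.

### 6.1 A scalar identity

**Lemma 6.1.** *For either row of the table,*
$$\frac{\Phi_x\Phi_{x'}}\rho\int k_x(\lambda,\mu)\,k_{x'}(\mu,\nu)\,g_2(t,\mu)\,d\mu=C\,\Phi_{x''}\,k_{x''}(\lambda,\nu)\,g_1(t,\lambda)\,g_3(t,-\nu).$$

*Proof.* In the heat case the integral is $e^{\pi\mathrm i(\lambda+\nu,\lambda+\nu)/y}=k_{x''}g_1g_3$. The product formula gives
$$\Gamma(w;\tau,\tau+p)\,\Gamma(w+p;\tau+p,p)=\Gamma(w;\tau,p).$$
So $\Gamma_x\Gamma_{x'}\theta_{1,\tau+p}\doteq e^{-\pi\mathrm iw}\Gamma_{x''}$, and $e^{-\pi\mathrm iw}[t]=C_{\rm heat}$.

In the modular case we use the modular relation of the elliptic gamma function [FV3]. For $\operatorname{Im}(p/\tau)>0$ it reads
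$$\Gamma\Big(\frac w\tau;\frac p\tau,-\frac1\tau\Big)\doteq e^{\pi\mathrm iP_0(w)}\,\Gamma\Big(\frac{w-\tau}p;-\frac1p,-\frac\tau p\Big)\Gamma(w;\tau,p),$$
$$\tau p\,P_0(w)=\frac{w^3}3-(\tau+p-1)\frac{w^2}2+(\tau^2+p^2+3\tau p-3\tau-3p+1)\frac w6 .$$
Together with (3.2) it gives $\Gamma_x\Gamma_{x'}\theta_{1,p}\doteq e^P\Gamma_{x''}$.

Put $v=p\lambda+\nu+\xi$. The integral equals $\exp\big(\pi\mathrm i(v,v)/\tau py+\pi\mathrm iy(T,\beta)/p\big)$. Its quotient by $k_{x''}g_1g_3$ is
$$\exp\Big(\frac{\pi\mathrm i}{\tau p}\Big(\frac{(\xi,\xi)}y+(\tau-p+1)\,y\,(T,\beta)\Big)\Big).$$
By (3.1), the product of this function with $e^P[t]$ does not depend on $t$. Its value at $t=0$ is $C_{\rm mod}$. ∎

### 6.2 Proof of Theorem 3.6

*Reduction.* By Lemma 2.4 and Section 3.2, the integral converges and both sides are holomorphic in the parameters. It suffices to treat the case in which $y\in\mathbb R_{>0}\ell$ and the frames are Diophantine. Indeed, the Diophantine condition is then removed by continuity. Next fix $\tau$ and $p$, and multiply $y$ and the entries of the $\psi^q$ by a common factor. The allowed values of $y$ form a half-disc. It meets the ray $\mathbb R_{>0}\ell$ in a segment, by (6.1) below, so the identity extends to the whole half-disc.

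For $y\in\mathbb R_{>0}\ell$ we have $\underline y<0$ in all three frames, so Theorem 5.1 applies to each. The contour is $\epsilon+y\mathfrak h_{\mathbb R}$, which is invariant under $yQ$. We expand $u_x$ with summation indices $(d,f)$, and $u_{x'}$ with indices $(f',d')$.

*Absolute convergence.* In this step $\underline y,\underline\tau,\underline p$ refer to the entries of the frame $x$, and the primed letters to those of $x'$. Put $\mu=\epsilon+yw$. The Gaussian in $g_2$ has modulus $\exp(-\pi\operatorname{Im}(c'y)|w|^2+O(1+|w|))$, and
$$-\operatorname{Im}(c'y)=\underline y\,\underline\tau/\underline p+\underline y'\,\underline p'/\underline\tau'.\tag{6.1}$$
This is immediate in the heat case. In the modular case it follows by writing $\tau$ as a real linear combination of $1$ and $p$.

Choose the dual bases by means of $\operatorname{Stab}$. By (5.2), (6.1) and Lemma 2.4, the general term is bounded by
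$$\exp\Big(\frac{\pi\underline y}{\underline\tau\,\underline p}\,|D-\underline\tau w|^2+\frac{\pi\underline y'}{\underline\tau'\underline p'}\,|D'+\underline p'w|^2+C(1+|D|+|D'|+|w|)\Big).$$
Both $D$ and $D'$ lie in the cone spanned by the simple roots. So the quadratic part vanishes only for $D=D'=w=0$ and is negative otherwise. We may therefore interchange sums and integrals freely.

*Cancellation.* Let $\varsigma$ be the second entry of $x$, so that $G_s^\mu$ is expanded with step $\varsigma$. The table is chosen so that Lemma 4.2 applies to $g_2$. It shows that the expansion of $g_2F_s^\mu$ in $u_{x'}$ has the coefficients $g_2(t,\mu+yf')\,\Psi^{-\varsigma}_{f'}F_s^\mu$, formed with the right theta function of $x$.

Substitute $\mu+yf$ for $\mu$, and put $\gamma=f+f'$. The general term becomes
$$k_x(\lambda+yd,\mu)\,k_{x'}(\mu+y\gamma,\nu-yd')\,\big\langle\Psi_dF,\Psi_f^{\varsigma}G_s^{\mu+yf}\big\rangle_{\Phi_x}\big\langle g_2(t,\mu+y\gamma)\Psi^{-\varsigma}_{f'}F_s^{\mu+yf},\Psi_{d'}G\big\rangle_{\Phi_{x'}} .$$
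Sum over $s$ and over $f+f'=\gamma$. Corollary 4.4 applies for almost all $\mu$ on the contour, and only $\gamma=0$ survives. The left-hand side of the theorem thus equals
$$\sum_{d,d'}\int k_x(\lambda+yd,\mu)\,k_{x'}(\mu,\nu-yd')\,\big\langle g_2(t,\mu)\Psi_dF,\Psi_{d'}G\big\rangle_{\Phi_x\Phi_{x'}/\rho}\,d\mu .$$

The pairing involves only finitely many Taylor coefficients in $t$, so it commutes with the integral. By Lemma 6.1 we obtain
$$C\sum_{d,d'}k_{x''}(\lambda+yd,\nu-yd')\,\big\langle g_1(t,\lambda+yd)\Psi_dF,\ g_3(t,-\nu+yd')\Psi_{d'}G\big\rangle_{\Phi_{x''}} .$$
By Lemma 4.2 the two arguments are the coefficients of $g_1F$ and $g_3G$ for the frame $x''$. By Theorem 5.1 this expression is $C\,u_{x''}(g_1F,g_3G)$. ∎

### 6.3 Proof of Theorem 3.5

Both sides are holomorphic in the parameters. As in Section 6.2, we may assume that $y$ is real and $x$ is Diophantine. By analytic continuation in $\lambda$, we may also assume that $\lambda$ is generic and that $-\operatorname{Im}(\alpha,\lambda)$ is large for all simple roots $\alpha$. Then Theorem 5.1 applies to both $u_x$ and $u_{x^-}$, with absolute and uniform convergence on the contour.

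The functions $F$, $G_s^\mu$, $F_s^\mu$, $G$ are expanded with the steps $p$, $\tau$, $-\tau$, $-p$, respectively. Every term of the product is $Q^*$-periodic in $\mu$, and the contour is invariant under $yQ$. So we may substitute $\mu+yf$ for $\mu$ and apply Corollary 4.4 as before.

By (3.2), $\Phi_x\Phi_{x^-}/\rho$ equals $1/\theta_{1,\tau}[t]$, the density of the pairing on the left curve. The left-hand side of the theorem is therefore
$$\sum_{d,d'}\langle\Psi^p_dF,\Psi^{-p}_{d'}G\rangle\int e^{2\pi\mathrm i(d+d'-\gamma,\,\mu)}\,d\mu=\sum_{d+d'=\gamma}\langle\Psi^p_dF,\Psi^{-p}_{d'}G\rangle .$$
The sum is empty if $\gamma\notin Q_+$. Otherwise it equals $\delta_{\gamma,0}\langle F,G\rangle$ by Proposition 4.3. ∎
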